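# Slice discs with a fixed group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conway classified homotopy ribbon discs with aspherical exterior and a fixed 2-dimensional group. We classify slice discs that need not be homotopy ribbon or aspherical. If the group has vanishing first $L^2$-Betti number, then the boundary homomorphism and a spin bordism class determine the homotopy type of the exterior rel. boundary. For Farrell–Jones groups of cohomological dimension at most 4 they determine its s-cobordism class, and if the group is also good they determine the disc up to isotopy. In dimension 2 we also prove a realisation theorem. Two unconditional applications concern torsion-free solvable groups and hyperbolic knot groups.

## 1. Introduction

Manifolds are compact, oriented and topological, and discs are locally flat. Fix a knot $K\subset S^3$. Let $M$ be its 0-surgery, let $\pi=\pi_1M$, and let $\mu\in\pi$ be a meridian. The exterior $N_D$ of a slice disc $D\subset D^4$ for $K$ has boundary $M$ and the homology of $S^1$.

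We call $D$ a *$G$-disc* if $\pi_1N_D\cong G$, and call a choice of isomorphism a *marking*. Then $G$ is finitely presented, $H_1(G)=\mathbb Z$ and $H_2(G)=0$. A marking gives a homomorphism $\varphi_D\colon\pi\to G$, whose class
$$\Phi(D)\in\operatorname{Hom}(\pi,G)/\operatorname{Aut}(G)$$
is independent of the marking. The disc is *homotopy ribbon* if $\varphi_D$ is onto.

"Isotopic" means ambiently isotopic rel. boundary. Two discs are *s-cobordant* if their exteriors are s-cobordant rel. $M$. "Good" is meant in Freedman's sense. A *Farrell–Jones group* is one satisfying the Farrell–Jones conjectures in $K$- and $L$-theory. Put $\Lambda=\mathbb Z[G]$.

### Previous results

Freedman constructed $\mathbb Z$-discs for knots with $\Delta_K=1$ [FQ]. Friedl and Teichner [FT] gave an existence criterion for homotopy ribbon discs with good 2-dimensional group. Conway and Powell [CP] classified homotopy ribbon discs with group $\mathbb Z$ or $BS(1,2)$. In particular, a knot has at most two with group $BS(1,2)$.

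Conway [C] considered geometrically 2-dimensional groups with $\operatorname{Wh}(G)=0$ and surjective assembly map to $L_5(\Lambda)$. He proved that $\Phi$ determines a *homotopy ribbon* $G$-disc with *aspherical* exterior up to s-cobordism, and up to isotopy if $G$ is good.

Davis and Hillman classified aspherical 4-manifolds with elementary amenable group [DH1]. They also proved that a $PD_4$-pair $(X,\partial X)$ is aspherical if $\operatorname{cd}\pi_1X\le2$, the boundary is connected and $\pi_1$-surjective, and $\chi(X)=\chi(\pi_1X)$ [DH2, §4]. So asphericity is automatic in Conway's setting. Conway and Kasprowski [CK] treat non-aspherical 4-manifolds with boundary for several classes of groups, under the assumption that the boundary is $\pi_1$-surjective.

For discs, these classifications all require the homotopy ribbon condition. Without it, the results I know of concern the unknot, that is, 2-knots, and come from the theory of closed manifolds [Hi, HKT].

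### New results

Fix a spin structure on $M$. It extends uniquely over every disc exterior. For marked discs with $\varphi_{D_1}=\varphi_{D_2}$, define the topological spin bordism class
$$\delta(D_1,D_2)=[\,N_{D_1}\cup_M-N_{D_2}\to BG\,]\in\widetilde\Omega_4^{\rm Spin}(BG).$$
It lies in the reduced group because the signature is zero. Since $H_2(G;\mathbb F_2)=0$, the Atiyah–Hirzebruch spectral sequence gives an exact sequence
$$H_3(G;\mathbb F_2)\to\widetilde\Omega_4^{\rm Spin}(BG)\to H_4(G).\tag{1}$$

Let $\mathbf L$ be the 1-connective quadratic $L$-spectrum of $\mathbb Z$. We use the following condition.

> **(WA)** $\operatorname{Wh}(G)=0$, and the assembly map $A\colon H_5(BG;\mathbf L)\to L_5(\Lambda)$ is onto.

If $\operatorname{cd}G\le4$, then connective $L$-homology surjects onto periodic $L$-homology in degree 5. Hence (WA) holds for every Farrell–Jones group with $\operatorname{cd}G\le4$.

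**Theorem A.** *Let $D_1,D_2$ be $G$-discs for $K$. Assume that $b_1^{(2)}(G)=0$ or, more generally, that the equivariant intersection forms of both exteriors vanish.*

1. *The identity of $M$ extends to a homotopy equivalence $N_{D_1}\to N_{D_2}$ if and only if there are markings with $\varphi_{D_1}=\varphi_{D_2}$ and $\delta(D_1,D_2)=0$.*
2. *If $G$ satisfies (WA), these conditions hold if and only if the discs are s-cobordant.*
3. *If $G$ is also good, they hold if and only if the discs are isotopic.*

This contains Conway's uniqueness theorem: an aspherical exterior has zero intersection form, and $\delta=0$ by (1) when $\operatorname{cd}G\le2$.

The condition $b_1^{(2)}(G)=0$ holds for knot groups and Baumslag–Solitar groups [L], which are the two families treated in [C]. For these groups, therefore, $\Phi$ determines *every* slice disc up to s-cobordism.

The condition also holds for every disc group that has finitely generated commutator subgroup or contains no nonabelian free group. Such a group is an ascending HNN extension of a finitely generated group [BS]. It therefore has subgroups of arbitrarily large finite index and bounded rank, which forces $b_1^{(2)}=0$.

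The invariant $\delta$ cannot be omitted. There are inequivalent 2-knots with the same exterior and with group $\mathbb Z^3\rtimes\mathbb Z$ ([CS2], [Hi, Chapter 18]). Puncturing them gives non-isotopic discs for the unknot with the same $\Phi$.

Call $\varphi\colon\pi\to G$ *admissible* if $\varphi(\mu)$ normally generates $G$ and $\varphi^*\colon H^2(G;\Lambda)\to H^2(M;\Lambda)$ is onto. In contrast to the Friedl–Teichner condition, $\varphi$ itself need not be onto.

**Theorem B.** *Let $G$ be a finitely presented Farrell–Jones group with $\operatorname{cd}G\le2$, $H_1(G)=\mathbb Z$ and $H_2(G)=0$.*

1. *If $D$ is a $G$-disc, and either $b_1^{(2)}(G)=0$ or $D$ is homotopy ribbon, then $\varphi_D$ is admissible.*
2. *Two $G$-discs with the same admissible $\Phi$ are s-cobordant.*
3. *If $G$ is good, every admissible class is $\Phi(D)$ for exactly one isotopy class of $G$-discs.*

Theorems A and B keep the Farrell–Jones-type and goodness hypotheses of [C]. The next two results are unconditional.

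**Theorem C.** *Consider slice discs for $K$ with torsion-free solvable group.*

1. *If $\Delta_K\ne1$, every such disc is homotopy ribbon and has group $BS(1,2)$. Hence there are at most two up to isotopy.*
2. *If $\Delta_K=1$, every such disc is isotopic to the connected sum of Freedman's $\mathbb Z$-disc with a 2-knot. Exactly two isotopy classes have group $BS(1,2)$.*

**Theorem D.** *Let $J$ be a hyperbolic knot with group $G$ and $\Delta_J\neq1$. The s-cobordism classes of $G$-discs for $J\#{-J}$ correspond bijectively to the automorphisms of $G$ that fix a given peripheral subgroup pointwise. These form a group isomorphic to $\mathbb Z^2$. If $\Delta_J=1$, the same classification holds for homotopy ribbon $G$-discs.*

The classification for $J\#{-J}$ in [C] assumes that $G$ is good, which is not known for any nontrivial knot.

## 2. Preliminaries

**Lemma 1.** *Let $N$ be a 4-manifold with $\partial N=M$ and $H_*(N)\cong H_*(S^1)$, such that $\mu$ normally generates $\pi_1N$. Then $N$ is homeomorphic rel. $M$ to the exterior of a slice disc for $K$. Two slice discs are isotopic if and only if their exteriors are homeomorphic rel. $M$.*

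*Proof.* Glue $D^2\times D^2$ to $N$ along the surgery solid torus of $M$. The result is contractible with boundary $S^3$, so it is $D^4$ by Freedman's theorem. The cocore of the handle is the required disc. The second statement follows from the Alexander trick [CP, Lemma 2.5] and the uniqueness of normal bundles. ∎

For a connected 4-manifold $V$ with $\pi_1V=G$, the universal cover gives an exact sequence
$$0\to H^2(G;\Lambda)\to H^2(V;\Lambda)\xrightarrow{\rm ev}(\pi_2V)^*\to H^3(G;\Lambda).\tag{2}$$
Here $(-)^*=\operatorname{Hom}_\Lambda(-,\Lambda)$, made into a left module by the involution. The adjoint of the equivariant intersection form $\lambda_V$ is the composite
$$\pi_2V\cong H^2(V,\partial V;\Lambda)\to H^2(V;\Lambda)\xrightarrow{\rm ev}(\pi_2V)^*.\tag{3}$$

**Lemma 2.** *Let $N$ be the exterior of a $G$-disc $D$, and suppose $b_1^{(2)}(G)=0$. Then ${\rm ev}=0$, $\lambda_N=0$, and $\varphi_D$ is admissible.*

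*Proof.* Take $L^2$-Betti numbers of $G$-covers. Since $\varphi_D(\mu)$ has infinite order, $b_0^{(2)}(M)=b_0^{(2)}(N)=0$. Also $b_1^{(2)}(N)=b_1^{(2)}(G)=0$. Duality gives $b_4^{(2)}(N)=0$ and
$$b_3^{(2)}(N)=b_1^{(2)}(N,M)\le b_1^{(2)}(N)+b_0^{(2)}(M)=0.$$
As $\chi(N)=0$, it follows that $b_2^{(2)}(N)=0$.

Let $C$ be a finite free $\Lambda$-chain complex for $N$. Since $b_2^{(2)}(N)=0$, every 2-cycle of $C$ is a limit of boundaries in $\ell^2(G)\otimes_\Lambda C$. A cocycle $C_2\to\Lambda$ extends to a bounded operator that kills these boundaries, so it kills every 2-cycle. Thus ${\rm ev}=0$, and $\lambda_N=0$ by (3).

By (2), $H^2(G;\Lambda)=H^2(N;\Lambda)$. This group surjects onto $H^2(M;\Lambda)$ because $H^3(N,M;\Lambda)\cong H_1(N;\Lambda)=0$. Finally, $\mu$ normally generates $G$ because $D^4$ is simply connected. ∎

## 3. The homotopy classification

We prove Theorem A(1). Write $N_i=N_{D_i}$ and $S=S^2\times S^2$. We use two published results.

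**Stable classification** [K, Theorem 2, in the topological category]. Let two spin 4-manifolds have fundamental group $G$, equal Euler characteristics, and the same spin boundary over $BG$. If their union is zero in $\Omega_4^{\rm Spin}(BG)$, then they become homeomorphic rel. boundary after connected sum with $k$ copies of $S$, for some $k$.

**Transvections** [CS1, Theorem 1.5]. Let $P$ be a spin 4-manifold with an $S$ summand. Let $r\in\pi_2P$ satisfy $\lambda_P(r,r)=0$, so that Wall's self-intersection of $r$ also vanishes. Let $e,f$ be the standard classes of the new summand in $P\#S$. Then there is a homeomorphism of $P\#S$ that is the identity on the boundary and on $\pi_1$, and acts on $\pi_2$ by
$$e\mapsto e,\qquad f\mapsto f+r,\qquad x\mapsto x-\lambda_P(x,r)e\quad(x\in\pi_2P).$$

The second result is stated in [CS1] for smooth manifolds. To use it below, smooth $N_2$ away from a point [FQ, §8.2] and form connected sums smoothly. Apply the result in a compact smooth submanifold containing the complement of a small ball about that point, and extend by the identity. The use of transvections for cancellation follows Hambleton and Kreck [HK]; see also [Kh].

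*Necessity.* Let $h\colon N_1\to N_2$ be a homotopy equivalence extending $\mathrm{id}_M$, and choose markings compatible with $h$. Then $\varphi_{D_1}=\varphi_{D_2}$. The map $N_1\cup_M-N_2\to BG$ factors through $N_2$. We have $\Omega_4^{\rm Spin}(N_2)\cong\Omega_4^{\rm Spin}(S^1)\cong\mathbb Z$, detected by the signature. So $\delta=0$.

*Sufficiency.* Stable classification gives a homeomorphism
$$g\colon N_1\#kS\to N_2\#kS$$
rel. $M$, and we may take $k\ge2$. Write $\pi_2(N_i\#kS)=R_i\oplus E_i$, where $R_i=\pi_2N_i$ and $E_i$ is the standard hyperbolic summand.

Since $\lambda_{N_i}=0$, the module $R_i$ is exactly the radical of the intersection form. Hence $g_*R_1=R_2$, and $g_*E_1$ is a complement to $R_2$. So
$$g_*E_1=\{x+\rho(x):x\in E_2\}$$
for some homomorphism $\rho\colon E_2\to R_2$.

For each standard basis element $b$ of $E_2$, there is a transvection that sends $b$ to $b-\rho(b)$ and fixes $R_2$ and the other basis elements. After composing $g$ with these $2k$ homeomorphisms, we have $g_*E_1=E_2$.

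Let $q_i\colon N_i\#kS\to N_i$ collapse the punctured copy of $\#kS$. This copy is homotopy equivalent to a wedge of 2-spheres representing a basis of $E_i$. Thus $q_2g$ is null-homotopic on the copy collapsed by $q_1$. By homotopy extension, $q_2g\simeq hq_1$ rel. $M$ for some map $h\colon N_1\to N_2$.

The map $h$ is the identity on $M$, has degree one, and induces isomorphisms on $\pi_1$ and $\pi_2$. By the five lemma it induces an isomorphism on $H^1(-,M;\Lambda)$. By duality it then induces an isomorphism on $H_3(-;\Lambda)$. The higher homology of both universal covers vanishes, so $h$ is a homotopy equivalence. ∎

## 4. From homotopy equivalence to s-cobordism

Let $N$ be any $G$-disc exterior. We have
$$[N/M,\mathrm{G/Top}]\cong H^2(N,M;\mathbb F_2)\oplus H^4(N,M;\mathbb Z)=\mathbb Z,$$
detected by the difference of signatures. So, as in [CP, C]:

> $(*)$ Every homotopy equivalence to $N$ rel. boundary is normally bordant rel. boundary to $\mathrm{id}_N$.

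In [C], the obstruction of this normal bordism is cancelled by a normal bordism from $\mathrm{id}_N$ to itself. Such bordisms miss the part of $L_5(\Lambda)$ that comes from $H_3(G;\mathbb F_2)$. We realise that part by self-equivalences of $N$.

Let $\mathcal R\subset L_5^h(\Lambda)$ be the set of obstructions of normal bordisms rel. $M$ from $\mathrm{id}_N$ to a self-equivalence $p$ of $N$, where $p$ is the identity on $M$ and on $\pi_1$.

Let $\mathcal F'$ be such a bordism, and let $\mathcal F$ be a normal bordism from $\mathrm{id}_N$ to any homotopy equivalence $h$. *Stacking* $\mathcal F'$ with $(p\times\mathrm{id}_I)\circ\mathcal F$ gives a normal bordism from $\mathrm{id}_N$ to $ph$, with obstruction $\sigma(\mathcal F')+\sigma(\mathcal F)$. In particular, $\mathcal R$ is closed under addition.

**Proposition 3.** *The set $\mathcal R$ contains the image of $A\colon H_5(BG;\mathbf L)\to L_5^h(\Lambda)$.*

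*Proof.* The bottom Postnikov map of $\mathbf L$ gives a natural exact sequence
$$H_1(X;\mathbb Z)\to H_5(X;\mathbf L)\xrightarrow{\kappa}H_3(X;\mathbb F_2).\tag{4}$$

We use the following standard facts [R, §§16–18]. For a 5-manifold $V$, the map $\nu\mapsto\nu\cap[V]_{\mathbf L}$ is a bijection from normal invariants rel. boundary to $H_5(V;\mathbf L)$. Given $c\colon V\to BG$, the class $y=c_*(\nu\cap[V]_{\mathbf L})$ satisfies
$$A(y)=\sigma(\nu)\in L_5^h(\Lambda),\qquad \kappa(y)=c_*(k_2(\nu)\cap[V]).\tag{5}$$
Here $k_2$ generates $H^2(\mathrm{G/Top};\mathbb F_2)$.

Take $V=N\times I$. Since $H_1(N)=H_1(G)$, (4) and (5) give
$$A(\ker\kappa)\subset\mathcal R.\tag{6}$$
It therefore suffices to find, for each $z\in H_3(G;\mathbb F_2)$, a class $y$ with $\kappa(y)=z$ and $A(y)\in\mathcal R$.

*Step 1: a pinch map.* Build $BG$ from $N$ by attaching cells of dimension at least 3. Since $H_3(N;\mathbb F_2)=0$, the group $H_3(G;\mathbb F_2)$ injects into $H_3(BG,N;\mathbb F_2)$. By the relative Hurewicz theorem, the image of $z$ is the Hurewicz image of some
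$$\alpha\in\pi_3(BG,N)=\pi_2N.$$

Represent $\alpha$ by a generically immersed sphere, and let $U\subset\operatorname{int}N$ be a regular neighbourhood of it. Then $U\simeq S^2\vee\bigvee S^1$, so $\Gamma=\pi_1U$ is free. Extend the inclusion $U\subset N$ to a map $(B\Gamma,U)\to(BG,N)$.

Consider the Novikov pinch map
$$p_U\colon U\to U\vee S^4\xrightarrow{\mathrm{id}\vee\eta^2}U\vee S^2\xrightarrow{\mathrm{id}\vee\alpha}U.$$
It is a homotopy equivalence that is the identity on $\partial U$ and on $\pi_1$. Since $w_2(\alpha)=0$, the Cochran–Habegger formula [CH, Theorem 5.1] says that its normal invariant satisfies
$$k_2(p_U)\cap[U]=[\alpha]\in H_2(U;\mathbb F_2)=\mathbb F_2.\tag{7}$$
Their formula concerns closed simply connected manifolds. To obtain (7), apply it to the double of $U$ after spin surgeries on free generators of $\Gamma$ in the other half. The group $H_2(U;\mathbb F_2)$ injects into the homology of that manifold.

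Extend $p_U$ by the identity to $p\colon N\to N$. By $(*)$, there is a normal bordism $\mathcal F_p$ over $N\times I$ from $\mathrm{id}_N$ to $p$. By definition, $\sigma(\mathcal F_p)\in\mathcal R$.

*Step 2: a second normal bordism, over a free group.* Let $Y=\partial(U\times I)$. Let $\hat p\colon Y\to Y$ be $p_U$ on $U\times1$ and the identity elsewhere. The projection $Y\to U\subset B\Gamma$ and the normal invariant of $\hat p$ define a class in the oriented topological bordism group $\Omega_4(B\Gamma\times\mathrm{G/Top})$.

The space $B\Gamma$ is homotopy equivalent to a wedge of circles, and $\Omega_3(\mathrm{G/Top})=H_3(\mathrm{G/Top})=0$. Hence
$$\Omega_4(B\Gamma\times\mathrm{G/Top})\cong\Omega_4(\mathrm{G/Top})\cong\Omega_4\oplus H_4(\mathrm{G/Top}).$$
The first component of our class vanishes because $Y$ bounds. The normal invariants of $\hat p$ and $p$ factor through the same map $U/\partial U\to\mathrm{G/Top}$. So the second component is the image of $[N]$ under the normal invariant of $p$, which vanishes by $(*)$.

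Thus there are a 5-manifold $T$ with $\partial T=Y$, a map $(T,Y)\to(B\Gamma,U)$ extending the projection, and a degree one normal map $f\colon T'\to T$ extending $\hat p$.

The obstruction of $f$ is defined in $L_5^h(\mathbb Z[\Gamma])$. For a free group, assembly maps $H_1(\Gamma)=H_5(B\Gamma;\mathbf L)$ onto this group [Ca]. So the image $\sigma(f)\in L_5^h(\Lambda)$ lies in $A(\ker\kappa)$.

*Step 3: gluing.* Both $N\times I$ and $\big((N\setminus\operatorname{int}U)\times I\big)\cup T$ have boundary $\partial(N\times I)$. The normal maps $\mathcal F_p$ and $\mathrm{id}\cup f$ restrict to the same homotopy equivalence there. Glue them to obtain a normal map to a closed 5-manifold $V$, with normal invariant $\nu$.

Write $V=V_0\cup_YT$. The projection $V_0\to N$ and the map $T\to B\Gamma\to BG$ together give $c\colon(V,V_0)\to(BG,N)$. Put $y=c_*(\nu\cap[V]_{\mathbf L})$. By (5), (6) and additivity of surgery obstructions,
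$$A(y)=\sigma(\mathcal F_p)-\sigma(f)\in\mathcal R.$$

It remains to compute $\kappa(y)$. Use $\mathbb F_2$ coefficients. By (5) and excision, the image of $\kappa(y)$ in $H_3(BG,N)$ is the image of $k_2(f)\cap[T]$ under
$$H_3(T,Y)\to H_3(B\Gamma,U)\to H_3(BG,N).$$
The boundary map $H_3(B\Gamma,U)\to H_2(U)$ is an isomorphism because $\Gamma$ is free. By (7), it sends our class in $H_3(B\Gamma,U)$ to $[\alpha]$. That class is therefore the Hurewicz image of $\alpha\in\pi_3(B\Gamma,U)$. So $\kappa(y)$ and $z$ have the same image in $H_3(BG,N)$, and hence $\kappa(y)=z$. ∎

**Proof of Theorem A(2) and A(3).** Let $h\colon N_1\to N_2$ be a homotopy equivalence rel. $M$. By $(*)$, there is a normal bordism from $\mathrm{id}_{N_2}$ to $h$. Call its obstruction $x$.

By (WA) and Proposition 3, $-x\in\mathcal R$. Stacking gives a normal bordism from $\mathrm{id}_{N_2}$ to some $ph\colon N_1\to N_2$ with zero obstruction. Five-dimensional surgery turns it into an h-cobordism rel. $M$. This is an s-cobordism because $\operatorname{Wh}(G)=0$. Conversely, an s-cobordism rel. $M$ gives a homotopy equivalence rel. $M$.

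If $G$ is good, the s-cobordism is a product [FQ, Theorem 7.1A], and Lemma 1 gives part (3). ∎

## 5. Groups of dimension two

Let $G$ be as in Theorem B. The Farrell–Jones conjectures give (WA), $\widetilde K_0(\Lambda)=0$, and $L_4(\Lambda)\cong L_4(\mathbb Z)$. The last isomorphism holds because $BG$ has the homology of a circle.

Let $\varphi\colon\pi\to G$ be admissible, with image $H$. Then $\operatorname{cd}H\le2$, and both maps $H_1(\pi)\to H_1(H)\to H_1(G)$ are isomorphisms.

**Lemma 4.** *Let $V$ be a 4-manifold with $\partial V=M$ and $\pi_1V=G$, such that the inclusion induces $\varphi$. Then $\pi_2V=\operatorname{rad}(\lambda_V)\oplus P$, where $P$ is finitely generated projective, $\lambda_V|_P$ is nonsingular, and $\mathbb Z\otimes_\Lambda P\to H_2(V)$ is an isomorphism.*

*Proof.* Since $\partial V\neq\emptyset$, the $\Lambda$-chain complex of $V$ is equivalent to a complex $C$ of finitely generated projectives in degrees 0 to 3. Since $\operatorname{cd}G\le2$, the module $\ker\partial_1=\operatorname{im}\partial_2$ is projective. So $C$ is the direct sum of a projective resolution of $\mathbb Z$ and the complex $C_3\to Z_2$, where $Z_2=\ker\partial_2$. The cokernel of $C_3\to Z_2$ is $\pi_2V$.

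Dualising gives an exact sequence
$$0\to(\pi_2V)^*\to Z_2^*\to C_3^*\to\mathfrak a\to0,\tag{8}$$
where
$$\mathfrak a=H^3(V;\Lambda)\cong H_1(V,M;\Lambda)=\ker(\mathbb Z[G/H]\to\mathbb Z).$$
Both $\mathbb Z[G/H]$ and $\mathbb Z$ have projective dimension at most 2, so $\mathfrak a$ does too. Hence $(\pi_2V)^*$ is projective.

Next we show that the adjoint (3) is onto. The map ev is onto by (2). Given $u\in H^2(V;\Lambda)$, admissibility lets us subtract a class from $H^2(G;\Lambda)$ so that $u|_M=0$. This does not change ${\rm ev}(u)$, and the new class lifts to $H^2(V,M;\Lambda)$.

The adjoint therefore splits, and $\pi_2V=\operatorname{rad}(\lambda_V)\oplus P$ with $P\cong(\pi_2V)^*$. The module $P$ is finitely generated because $\pi_2V$ is. The adjoint of $\lambda_V|_P$ is injective by construction. It is onto because every functional on $P$ extends by zero over the radical.

The map $\mathbb Z\otimes_\Lambda P\to H_2(V)$ preserves intersection forms and has nonsingular source, so it is split injective. Also $H_2(V)\cong H^2(V,M)$ is torsion-free, since $H_1(V,M)=0$. It remains to compare ranks.

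The exact sequence
$$0=H_2(G)\to H_1(G;\mathfrak a)\to H_1(H)\xrightarrow{\cong}H_1(G)$$
shows that $H_1(G;\mathfrak a)=0$. Since (8) is a projective resolution, $\mathbb Z\otimes_\Lambda(\pi_2V)^*$ surjects onto the kernel of $\mathbb Z\otimes_\Lambda Z_2^*\to\mathbb Z\otimes_\Lambda C_3^*$. That kernel is $H^2(V;\mathbb Z)$, because $H^2(G;\mathbb Z)=0$. So $\mathbb Z\otimes_\Lambda P$ has rank at least $b_2(V)$. ∎

**Lemma 5.** *If an admissible $\varphi$ exists, then $\operatorname{Arf}(K)=0$.*

*Proof.* As in [FT], we factor the Alexander polynomial. Let $R=\mathbb Q[t^{\pm1}]$, and let $Q$ be the kernel of the surjection of torsion modules $H_1(M;R)\to H_1(H;R)$. Let $Q'\subset H_1(M;R)$ be the Poincaré dual of the image of the injection
$$\operatorname{Ext}^1_R(H_1(H;R),R)\to\operatorname{Ext}^1_R(H_1(M;R),R)\subset H^2(M;R).$$

We claim that $Q=Q'$. For $u\in H^2(H;R)$ we have $\varphi_*(\varphi^*u\cap[M])=u\cap\varphi_*[M]=0$, since $H_3(H)=0$. So $Q'\subset Q$.

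Conversely, $Q$ is generated by loops in $\ker\varphi$, and these come from $H_1(M;\Lambda)$. By admissibility, their Poincaré duals come from $H^2(G;R)$. The finitely generated module $H_2(G;R)$ is torsion, because $H_2(G)=0$ forces $t-1$ to act surjectively on it. Thus $H^2(G;R)=\operatorname{Ext}^1_R(H_1(G;R),R)$. Since $\varphi$ factors through $H$, we get $Q\subset Q'$.

Let $f$ be the order of $H_1(H;R)$, normalised to be a primitive integral polynomial. The claim and Gauss's lemma give $\Delta_K\doteq f(t)f(t^{-1})$. So $|\Delta_K(-1)|$ is an odd square, hence is $1$ modulo $8$. By Levine's formula, $\operatorname{Arf}(K)=0$. ∎

**Proof of Theorem B.** (1) If $b_1^{(2)}(G)=0$, apply Lemma 2. If $D$ is homotopy ribbon, then $N_D$ is aspherical by the theorem of [DH2] quoted in the introduction. So $H^2(G;\Lambda)=H^2(N_D;\Lambda)$, and this surjects onto $H^2(M;\Lambda)$ as in Lemma 2.

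(2) Apply Lemma 4 to a disc exterior. Then $P$ is stably free and $\mathbb Z\otimes_\Lambda P=0$, so $P\oplus\Lambda^n\cong\Lambda^n$ for some $n$. By Kaplansky's theorem that $\Lambda$ is stably finite, $P=0$. Thus both intersection forms vanish. Also $\delta=0$ by the exact sequence (1). Now apply Theorem A.

(3) Uniqueness follows in the same way from Theorem A(3).

For existence, note that the class of $(M,\varphi)$ in $\Omega_3^{\rm Spin}(BG)\cong\Omega_3^{\rm Spin}(S^1)\cong\mathbb Z/2$ is $\operatorname{Arf}(K)$. By Lemma 5, $M$ bounds a spin manifold $V$ over $BG$. Surgery on 0- and 1-spheres arranges that $\pi_1V=G$. Connected sum with copies of the $\pm E_8$ manifold arranges that the signature is zero.

Take $P$ as in Lemma 4. Since $V$ is spin, self-intersections give a quadratic refinement of $\lambda_V|_P$. After adding copies of $S^2\times S^2$ to $V$, and the corresponding hyperbolic planes to $P$, we may assume that $P$ is free. Its class in $L_4(\Lambda)\cong L_4(\mathbb Z)$ is detected by the signature of $\mathbb Z\otimes_\Lambda P=H_2(V)$, so it vanishes. After further stabilisation, $P$ has a hyperbolic basis $e_1,f_1,\dots,e_n,f_n$, where $2n=b_2(V)$.

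Since $G$ is good, the sphere embedding theorem ([FQ], [DET, Chapter 20]) represents the $e_i$ by disjoint framed embedded spheres with geometrically dual immersed spheres. Surgery on the $e_i$ gives a manifold $N$ with $\pi_1N=G$ and $\chi(N)=\chi(V)-2n$.

For both $X=V$ and $X=N$, we have $H_1(X)=\mathbb Z$ and $H_1(X,M)=0$. Hence $H_3(X)=0$, and $H_2(X)$ is free of rank $\chi(X)$. So $H_2(N)=0$. By Lemma 1, $N$ is the exterior of a disc realising $\varphi$. ∎

## 6. Solvable groups

We prove Theorem C. Let $D$ be a slice disc with exterior $N$ and torsion-free solvable group $G$. Then $G$ is good and $b_1^{(2)}(G)=0$. By Lemma 2, $\varphi=\varphi_D$ is admissible. Let $H$ be its image.

### The case $\Delta_K\ne1$

*Step 1: $H^2(M;\Lambda)\neq0$.* Suppose this group vanishes. Then $H_1(M;\Lambda)=0$, so $\ker\varphi$ is perfect. Hence $H'/H''$ is the Alexander module of $K$, which is a nonzero torsion-free abelian group. The solvable group $H$ is therefore not virtually cyclic, so it has one end. It follows that
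$$H_2(M;\mathbb Z[H])\cong H^1(M;\mathbb Z[H])\cong H^1(H;\mathbb Z[H])=0.$$

So the $H$-cover of $M$ is acyclic and $H$ is a $PD_3$-group; compare [DH1]. By Bieri's theorem on solvable Poincaré duality groups [B], $H$ is polycyclic of Hirsch length 3. The Alexander module is thus a finitely generated abelian group of rank at most 2.

Consequently $\Delta_K$ has degree at most 2 and extreme coefficients $\pm1$. Since $K$ is slice, $\Delta_K\doteq f(t)f(t^{-1})$, and so $f\doteq t\pm1$. This contradicts $\Delta_K(1)=\pm1$.

By admissibility, we conclude that $H^2(G;\Lambda)\neq0$ and that $H$ is not cyclic.

*Step 2: $G\cong BS(1,2)$.* This is a standard type of argument; compare [Hi, Chapter 1]. The Fitting subgroup $F$ of $G$ is normal and locally nilpotent, and it contains its centraliser. Write $F$ as an increasing union of finitely generated nilpotent groups $F_n$. Each $F_n$ is a Poincaré duality group whose dimension is its Hirsch length $h_n$. So $H^i(F_n;\Lambda)=0$ for $i\ne h_n$.

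Suppose $h_n\ge3$ for large $n$. The Milnor exact sequence gives $H^i(F;\Lambda)=0$ for $i\le2$. The Hochschild–Serre spectral sequence then gives $H^2(G;\Lambda)=0$, a contradiction.

Suppose $h_n=2$ for large $n$, so that $F_n\cong\mathbb Z^2$. The same two sequences give
$$H^2(G;\Lambda)\cong\big(\varprojlim\mathbb Z[F_n\backslash G]\big)^{G/F}.$$
The bonding maps are transfers, which multiply the size of the support by $[F_{n+1}:F_n]$. A nonzero inverse limit therefore forces $F=F_n\cong\mathbb Z^2$ for large $n$. The group $G/F$ acts on $\mathbb Z[F\backslash G]$ by translation up to sign, so nonzero invariants force $G/F$ to be finite. Then $G$ is the torus group or the Klein bottle group, contradicting $H_1(G)=\mathbb Z$.

Hence $F$ is a subgroup of $\mathbb Q$. The quotient $G/F$ embeds in the abelian group $\operatorname{Aut}(F)$, so $G'\subset F$. By [BS], $G$ is an ascending HNN extension of a finitely generated subgroup of $G'$, and this subgroup is cyclic. Since $G\not\cong\mathbb Z$, we get $G\cong BS(1,m)$ with $m\neq0$. The condition $H_1(G)=\mathbb Z$ forces $m=2$.

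*Step 3: $H=G$.* Write $G=\mathbb Z[\tfrac12]\rtimes\langle t\rangle$. The subgroup $H$ surjects onto $\langle t\rangle$ and is not cyclic. So $H\cap\mathbb Z[\tfrac12]$ is a nonzero ideal, and $H$ has finite index in $G$.

By Lemma 2 and (2), $(\pi_2N)^*=0$. So (8) shows that $\mathfrak a$ has projective dimension at most 1. Over the normal core $H_0$ of $H$, the module $\mathfrak a$ is trivial of rank $[G:H]-1$. Since $\operatorname{cd}H_0=2$, this rank must be zero.

Thus $D$ is homotopy ribbon, and there are at most two such discs by [CP].

### The case $\Delta_K=1$

Now $\pi'$ is perfect, so every homomorphism from $\pi$ to a solvable group factors through $\mathbb Z$.

Let $D_0$ be Freedman's disc, so that $N_{D_0}\simeq S^1$. Remove from $N_{D_0}$ an open tubular neighbourhood of a pushed-in meridian. The result is a cobordism $W$ from $M$ to $S^1\times S^2$ with $\pi_1W=\mathbb Z$. By excision and duality, its $\mathbb Z[\mathbb Z]$-homology relative to either end vanishes.

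Put $E=N\cup_M-W$ and $N'=W\cup_{S^1\times S^2}E$. Because $\varphi$ factors through $\mathbb Z$, the inclusions $N\subset E\subset N'$ induce isomorphisms on $\pi_1$ and on $\Lambda$-homology. They are simple homotopy equivalences, since their torsions come from $\operatorname{Wh}(\mathbb Z)=0$.

The manifold $E\cup(D^2\times S^2)$ is a homotopy 4-sphere. So $E$ is the exterior of a 2-knot $\Sigma$, and $N'$ is the exterior of $D_0\#\Sigma$. Since $\partial(E\times I)=-N\cup_MN'$, the manifold $E\times I$ is an s-cobordism rel. $M$ from $N$ to $N'$. As $G$ is good, $D$ is isotopic to $D_0\#\Sigma$.

Finally, let $G=BS(1,2)$, which is a good Farrell–Jones group. If $\varphi(\mu)$ normally generates $G$, then $\ker\varphi=\pi'$ is perfect and $H^2(M;\Lambda)=0$. So admissible homomorphisms correspond to normal generators of $G$.

The normal generators are the elements $xt^{\pm1}$ with $x\in\mathbb Z[\tfrac12]$, and each is conjugate to $t$ or $t^{-1}$. No automorphism sends $t$ to $t^{-1}$, because they act on $G'$ by $2$ and $\tfrac12$ respectively. Theorem B now gives exactly two isotopy classes. ∎

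## 7. Hyperbolic knot groups

We prove Theorem D. Let $X$ be the exterior of $J$, let $G=\pi_1X$, and let $T=\pi_1\partial X$. The group $G$ satisfies the hypotheses of Theorem B (see [C]), and $b_1^{(2)}(G)=0$. So $\Phi$ is a complete invariant of $G$-discs up to s-cobordism. It remains to find its image.

For $K=J\#{-J}$ we have $M=\partial(X\times I)=X\cup_\partial-X$, and $\pi=G*_TG$. Thus $\varphi_D$ is a pair $(f_1,f_2)$ of endomorphisms of $G$ that agree on $T$.

We claim that each $f_i$ is an automorphism or has cyclic image. The group $f_i(G)$ is finitely generated and has first homology $\mathbb Z$. By Scott's theorem, the corresponding hyperbolic cover of $\operatorname{int}X$ has a compact irreducible core. This core has first Betti number 1, so its boundary is a single torus.

If the torus is compressible, the core is a solid torus and $f_i(G)$ is cyclic. Otherwise the torus cuts off a cusp. Then the cover has finite volume and $f_i(G)$ has finite index. By [BGHM], an endomorphism of a non-torus knot group with finite-index image is an automorphism. This proves the claim.

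An endomorphism with cyclic image kills the longitude, and an automorphism does not. Since $f_1$ and $f_2$ agree on the longitude, they are of the same kind.

Suppose both have cyclic image. Then the image of $\varphi_D$ is generated by $\varphi_D(\mu)$, so $D$ is not homotopy ribbon. Admissibility gives $H_1(M;\Lambda)=0$, so $\Delta_J^2=\Delta_K=1$. This case is therefore excluded in both versions of the theorem.

Hence $f_1$ and $f_2$ are automorphisms. So $\Phi(D)$ has a unique representative $(\mathrm{id},\psi)$, where $\psi$ is an automorphism of $G$ fixing $T$ pointwise.

Conversely, by Waldhausen's theorem [W], each such $\psi$ is induced by a homeomorphism $\bar\psi$ of $X$ that fixes $\partial X$. Identify $M$ with $\partial(X\times I)$ by $\mathrm{id}\cup\bar\psi$. By Lemma 1, this exhibits $X\times I$ as the exterior of a homotopy ribbon disc with $\Phi=[(\mathrm{id},\psi)]$. These are the usual deform-spun discs.

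By Mostow–Prasad rigidity, $\operatorname{Aut}(G)$ is the normaliser of $G$ in $\operatorname{Isom}(\mathbb H^3)$, which is discrete. The automorphisms $\psi$ form the centraliser of $T$ in this group. That centraliser is a discrete group of translations of $\mathbb C$ containing the lattice $T$, so it is isomorphic to $\mathbb Z^2$. ∎
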